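\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\medbreak \noindent {\bf Proof~---}}
                       {\hfill $\square$ \medbreak}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gr}{\mathfrak r}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\title{\bfseries Covers of curves with an extra involution:\\ classification, enumeration and descent to~$\QQ$}
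\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\footnotesize {\bfseries Summary ---} We classify the indecomposable covers of hyperbolic orbicurves
whose source carries an involution. Outside a degenerate case, the degree is~$q+1$ for a prime power~$q$,
and the cover is a Hecke cover~$\XX_0(\gp) \to \XX$ of an arithmetic curve. We count the covers which are not
pulled back from smaller ones and find their fields of definition. As an application, for every prime~$p$
and every~$t \geq 1$, we construct a dense family of Shimura curves over~$\QQ$ whose reductions attain the
Drinfeld--Vl\u{a}du\c{t} bound over~$\FF_{p^{2t}}$.
\end{quote}

\section*{Introduction}

In~\cite{Hallouin}, Hallouin computes the cover~$\XX_0(2) \to \XX(1)$ attached to the cubic field of
discriminant~$13^2$. He starts from a one-parameter family of covers with monodromy~$PSL_2(\FF_8)$ and asks
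for an involution of the source which fixes its three elliptic points. This leaves a single parameter.
The device goes back to Elkies~\cite{Elkies}. Among the open problems at the end of that paper, Elkies asks for a
general theory which predicts the number of solutions of such a covering problem and explains their arithmetic.

We give such a theory, in every genus, in every degree and for any number of branch points.
We first show that every non-degenerate solution is a Hecke cover at a single prime, with no assumption
on the monodromy group beyond primitivity (see~\S\ref{s_Tree}). We then count the minimal solutions,
of which all the others are pull-backs (see~\S\ref{s_Count}). Their Galois orbits and fields of definition
are determined in~\S\ref{s_Descent}.

Minimal solutions have no automorphisms, so many of them descend to~$\QQ$. In~\S\ref{s_Points} we deduce that there are
curves over~$\QQ$, with consecutive genera of ratio tending to~$1$, whose reductions modulo~$p$ are optimal
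over~$\FF_{p^{2t}}$. Such Shimura curves were invoked in~\cite{CCXY} to bound the complexity of
multiplication in finite fields. Ballet, Pieltant, Rambaud and Sijsling~\cite{BPRS} pointed out that their
descent to~$\QQ$ had not been proved, and stated the existence of the family over~$\FF_p$ as a conjecture;
see also~\cite{Survey}. I recall that a construction over~$\FF_p$ by Drinfeld modular curves was
announced by Bassa, Beelen, Rambaud and Randriambololona. The statement here concerns curves over~$\QQ$.

The tools are classical. The use of Margulis' theorem for correspondences of curves, and the resulting finiteness of
the set of non-degenerate solutions, are due to Mochizuki~\cite{Mochizuki}; see also~\cite{Krishnamoorthy}.
The construction of Hecke covers from lattices acting on trees is that of Ihara and Serre~\cite{Serre}.
The description of maximal groups follows Borel~\cite{Borel}. Descent through the absence of automorphisms is the
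argument of~\cite{Hallouin}, and the use of supersingular points is Ihara's~\cite{Ihara}.

The enumeration is complete only for minimal solutions. The others correspond to subgroups of finite index in explicit
$S$-arithmetic groups. Counting them involves the congruence subgroup problem, which is not treated here.

\section{The covering problem and the tree} \label{s_Tree}

An \emph{orbicurve} is a quotient~$X = \Gamma \backslash \HH$ of the upper half-plane by a lattice~$\Gamma$ of~$PSL_2(\RR)$.
Equivalently, it is a smooth projective curve of genus~$g$ with marked points of
orders~$e_i \in \{2, 3, \ldots, \infty\}$, such that
$$
\chi(X) = 2 - 2g - \sum_i (1 - 1/e_i)
$$
is negative. Its signature is~$(g; e_1, e_2, \ldots)$, and one always has~$|\chi(X)| \geq 1/42$.
By a \emph{cover} we mean the map induced by an inclusion of lattices~$\Gamma_0 \subset \Gamma$.
It is \emph{indecomposable} if~$\Gamma_0$ is a maximal proper subgroup of~$\Gamma$.

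A \emph{solution} of degree~$d \geq 3$ is an indecomposable cover~$\pi : Y \to X$ of degree~$d$, together with an
involution~$w$ of the orbicurve~$Y$. Its signature is that of~$X$.
The orbicurves~$Y$, $X$ and~$Y/w$ correspond to lattices~$\Gamma_0$, $\Gamma$ and~$\Gamma'$, with~$[\Gamma' : \Gamma_0] = 2$.
The solution is \emph{degenerate} if~$\Gamma$ and~$\Gamma'$ generate a discrete group. In that case the whole
configuration consists of covers of one orbicurve.

For large~$d$, a degenerate solution is just the lift of an involution of~$X$. Indeed, let~$\gamma \in \Gamma' \setminus \Gamma_0$.
If~$\gamma$ does not normalize~$\Gamma$, then~$\Gamma \cap \gamma\Gamma\gamma^{-1} = \Gamma_0$. So~$\Gamma$ has index at least~$d+1$
in~$\langle \Gamma, \Gamma' \rangle$, and discreteness forces~$d + 1 \leq 42\,|\chi(X)|$.
In~\cite{Hallouin} one has~$d = 9$ and~$|\chi(X)| = 1/6$, so this cannot occur.

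\medbreak

{\bfseries\noindent Arithmetic groups.}
Let~$F \subset \RR$ be a totally real field of degree~$n$. Let~$\gd$ be a squarefree ideal whose number
of prime factors is congruent to~$n+1$ modulo~$2$. Let~$B$ be the quaternion algebra over~$F$ ramified at~$\gd$ and at the~$n-1$
other real places. We write~$B^+$ for the group of elements of totally positive reduced norm, $B^1$ for those of norm one,
and
$$
G = B^+/F^\times \subset PSL_2(\RR).
$$
For a prime~$v \nmid \gd$, the group~$G$ acts on the Bruhat--Tits tree~$T_v$ of~$PGL_2(F_v)$, which has valence~$Nv + 1$.
An element is \emph{odd at~$v$} if its reduced norm has odd valuation at~$v$, that is, if it exchanges the two classes of vertices.
A maximal order~$\OO$ of~$B$ provides a vertex~$o_v$ in each tree. We use three known facts.

\begin{enumerate}
\item[(A)] A lattice whose commensurator is not discrete is, up to conjugacy, commensurable with~$\OO^1/\pm 1$ for a unique
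pair~$(F, \gd)$, and its commensurator is then~$G$. There are finitely many conjugacy classes of such lattices with a given
area (\cite[Ch.~IX]{Margulis}, \cite{Borel}).
\item[(B)] The group~$B^1$ is dense in its finite adelic points, and~$\Nrd(B^+)$ is the group~$F_+^\times$ of totally positive elements
(\cite[Ch.~14 and~28]{Voight}).
\item[(C)] Let~$(x_v)_{v \nmid \gd}$ be points of the trees, with~$x_v = o_v$ for almost all~$v$.
Their common stabilizer in~$G$ is a lattice commensurable with~$\OO^1/\pm 1$ (\cite{Borel}).
\end{enumerate}

Fix a prime~$\gp \nmid \gd$ of norm~$q$. A \emph{$\gp$-family} is a family~$x = (x_v)_{v \nmid \gd\gp}$, where~$x_v$ is a vertex
or the midpoint of an edge of~$T_v$, and~$x_v = o_v$ for almost all~$v$. Its \emph{level} is the product of the primes at
which~$x_v$ is a midpoint. Let~$\Lambda(x)$ be its stabilizer in~$G$. The groups~$\Lambda(x)$ are commensurable with each other.
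We call their subgroups of finite index \emph{$\gp$-lattices}.

The closure in~$PGL_2(F_\gp)$ of a $\gp$-lattice~$\Delta$ contains~$PSL_2(F_\gp)$. For~$\Lambda(x)$ this is~(B), and the general
case follows because~$PSL_2(F_\gp)$ has no proper subgroup of finite index. Since stabilizers in the tree are open, we get two consequences.
The stabilizer in~$\Delta$ of a vertex acts on its~$q+1$ neighbours through~$PSL_2(\FF_q)$ or~$PGL_2(\FF_q)$.
If~$\Delta$ contains an element odd at~$\gp$, then it is transitive on oriented edges; we then call~$\Delta$ \emph{odd}.

\medbreak

{\bfseries\noindent The classification.}
The argument applies to any two indecomposable covers with the same source.

\begin{theo} \label{t_tree}
Let~$\Gamma$ and~$\Gamma'$ be lattices in~$PSL_2(\RR)$. Let~$\Gamma_0$ be a subgroup of finite index of both, which is a maximal proper
subgroup of each. Suppose that~$\Delta = \langle \Gamma, \Gamma' \rangle$ is not discrete.
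Then~$\Delta$ is, up to conjugacy, a $\gp$-lattice for a unique triple~$(F, \gd, \gp)$.
After possibly exchanging~$\Gamma$ and~$\Gamma'$:
\begin{enumerate}
\item $\Gamma$ is the stabilizer in~$\Delta$ of a vertex~$y$ of~$T_\gp$;
\item $\Gamma_0$ is the stabilizer in~$\Gamma$ of an edge at~$y$;
\item $\Gamma'$ is the stabilizer in~$\Delta$ either of the midpoint or of the other end of that edge.
\end{enumerate}
In particular, the two degrees are~$(q+1, 2)$ or~$(q+1, q+1)$, where~$q = N\gp$.
\end{theo}

\begin{proof}
The group~$\Delta$ commensurates~$\Gamma$. By~(A), we may assume that~$\Delta \subset G$ and that~$\Gamma$ is commensurable
with~$\OO^1/\pm 1$. Being finitely generated, $\Delta$ fixes~$o_v$ for almost all~$v$. By~(C) it cannot have a fixed point in
every tree. Choose~$\gp$ such that~$\Delta$ has no fixed point in~$T = T_\gp$.

We work in the barycentric subdivision of~$T$. The groups~$\Gamma$ and~$\Gamma'$ have finite orbits, so their fixed
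sets are non-empty subtrees. These subtrees are disjoint. Let~$[y, y']$ be the shortest segment from the first to the second.
It is fixed pointwise by~$\Gamma_0$. Its first half-edge is not fixed by~$\Gamma$. By maximality, the stabilizer of this
half-edge in~$\Gamma$ is exactly~$\Gamma_0$. The same holds for~$\Gamma'$ at the other end.

Let~$S$ be the Bass--Serre tree of~$\Gamma *_{\Gamma_0} \Gamma'$. Sending its fundamental edge to~$[y,y']$ defines an
equivariant map~$S \to T$. We have just shown that it is locally injective. As~$T$ is a tree, it is injective.
Hence~$\Delta = \Gamma *_{\Gamma_0} \Gamma'$, and we may regard~$S$ as a $\Delta$-stable subtree of~$T$.
The stabilizers of~$y$ and~$y'$ in~$\Delta$ are~$\Gamma$ and~$\Gamma'$.

We claim that~$S = T$. All valences of~$S$ are at least~$2$, so its set of ends is a non-empty subset of~$\PP^1(F_\gp)$.
This set is stable under the closure of~$\Gamma$. By~(B), that closure contains the image of an open subgroup
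of~$SL_2(F_\gp)$, so the set of ends is open. Thus~$S$ contains a half-tree of~$T$, and hence balls of~$T$ of arbitrarily large radius.
Since~$S$ is covered by the translates of~$[y,y']$, a large such ball contains one of them together with its
neighbourhood of radius~$1$ in~$T$. Translating by~$\Delta$, we find that~$S$ contains the neighbourhood of radius~$1$ of each of its points.
This proves the claim.

The interior points of~$[y,y']$ have valence~$2$ in~$S = T$, so none of them is a vertex of~$T$.
Therefore~$[y,y']$ is a half-edge or an edge. This gives the three assertions.

Next we show that~$\Delta$ has a fixed point in~$T_v$ for each~$v \nmid \gd\gp$. Otherwise the same argument identifies~$T_v$
with~$S$, and so with~$T_\gp$, equivariantly. By~(B), the closure of the inverse image of~$\Gamma$ in~$\OO^1$ is open
in~$SL_2(F_\gp) \times SL_2(F_v)$. So there is a sequence in~$\Gamma$ which tends to~$1$ at~$\gp$ and to a non-trivial element of~$PGL_2(F_v)$.
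Its terms fix larger and larger balls of~$T_\gp$, while eventually they all move one given vertex of~$T_v$. This is a contradiction.

Consequently~$\Delta \subset \Lambda(x)$ for some $\gp$-family~$x$. The index is finite, because~$\Delta$ has at most two orbits on the
vertices of~$T$ and, by~(C), $\Gamma$ has finite index in the stabilizer of~$y$ in~$\Lambda(x)$.
Finally, $(F,\gd)$ is unique by~(A), and~$\gp$ is the only prime at which~$\Delta$ has no fixed point.
\end{proof}

\begin{cor} \label{c_class}
The isomorphism classes of non-degenerate solutions of degree~$d$ correspond bijectively to the
data~$(F, \gd, \gp, \Delta)$, where~$N\gp = d-1$ and~$\Delta$ is an odd $\gp$-lattice taken up to conjugacy in~$G$.
In particular~$q = d-1$ is a prime power, and the monodromy group is~$PSL_2(\FF_q)$ or~$PGL_2(\FF_q)$ acting on~$\PP^1(\FF_q)$.
\end{cor}

\begin{proof}
Theorem~\ref{t_tree} attaches~$\Delta$ to a solution. Since~$[\Gamma' : \Gamma_0] = 2$, the group~$\Gamma'$ reverses an edge, so~$\Delta$ is odd.

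Conversely, let~$\Delta$ be odd and choose a half-edge of~$T_\gp$. The stabilizers of this half-edge and of its two ends are lattices by~(C),
and the indices are~$q+1$ and~$2$. The first inclusion is maximal because~$PSL_2(\FF_q)$ is doubly transitive.
As~$\Delta$ is transitive on half-edges, these groups generate~$\Delta$, and the solution does not depend on the choice.
It is non-degenerate, since~$\Delta$ contains a lattice with infinite index.

An isomorphism between two solutions with the same~$(F,\gd)$ is induced by an element of the commensurator, which is~$G$.
\end{proof}

Thus~$Y \to X$ is the Hecke cover~$\XX_0(\gp) \to \XX$ of an arithmetic orbicurve, and~$w$ is an Atkin--Lehner involution.

A non-degenerate solution has no non-trivial first-order deformation, whatever the dimension of the Hurwitz space in which it lies.
Indeed, the tangent space to the Teichm\"uller space of a lattice is conjugate to its space of cusp forms of weight~$4$,
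compatibly with inclusions. A deformation of~$X$ which preserves~$w$ therefore gives a form invariant under~$\Delta$.
This group is dense in~$PSL_2(\RR)$, so the form vanishes.

\section{Counting the minimal solutions} \label{s_Count}

From now on all solutions are non-degenerate. A \emph{morphism} between two solutions of the same degree is a pair of covers~$X \to X_1$
and~$Y \to Y_1$ which commute with the projections and the involutions. It amounts to an inclusion~$\Delta \subset \Delta_1$ of odd $\gp$-lattices.
The prime is the same on both sides, since~$\Delta_1$ has no fixed point in~$T_\gp$. The first solution is then the pull-back of the second.

A solution is \emph{minimal} if every morphism from it is an isomorphism, that is, if~$\Delta$ is a maximal $\gp$-lattice.
Since~$|\chi| \geq 1/42$, every solution is the pull-back of a minimal one.

A \emph{type} is a quadruple~$\theta = (F, \gd, \gn, \gp)$, with~$F$ and~$\gd$ as above, $\gp$ prime and~$\gd\gn\gp$ squarefree.
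Let~$A = \Cl^+(F)/\Cl^+(F)^2$, and let~$C$ be the quotient of~$A$ by the classes of the primes dividing~$\gd\gn$.
The type is \emph{admissible} if the class in~$A$ of each prime dividing~$\gn\gp$ lies in the subgroup generated by the other primes dividing~$\gd\gn\gp$.
This is automatic when the narrow class number is odd. Last, let~$V \subset F_+^\times/F^{\times 2}$ be the group of classes
with even valuation outside~$\gd\gn$.

\begin{theo} \label{t_count}
The minimal solutions are those given by the groups~$\Lambda(x)$, where~$x$ is a $\gp$-family of level~$\gn$ and~$(F,\gd,\gn,\gp)$ is admissible.
The type is determined by the solution. For each admissible type:
\begin{enumerate}
\item there are exactly~$|C|$ minimal solutions of this type;
\item they have no non-trivial automorphism;
\item their monodromy group is~$PSL_2(\FF_q)$ if and only if~$V$ has trivial image in~$\FF_q^\times/\FF_q^{\times 2}$;
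\item their Euler characteristic is given by
\begin{equation} \label{e_chi}
|\chi(X)| = \frac{2^{2-n}\,|\zeta_F(-1)|}{|C|} \prod_{v \mid \gd} \frac{Nv - 1}{2} \prod_{v \mid \gn} \frac{Nv + 1}{2}.
\end{equation}
\end{enumerate}
\end{theo}

\begin{proof}
Let~$x$ have level~$\gn$. Denote by~$\widehat B$ and~$\widehat F$ the groups of finite ideles of~$B$ and~$F$ away from~$\gp$,
and by~$K_x$ the stabilizer of~$x$ in~$\widehat B$. The local factor of~$\Nrd(K_x)$ is~$F_v^\times$ if~$v \mid \gd\gn$.
Otherwise it is the group of elements of even valuation.

We first determine the norms of~$\Lambda(x)$. They are totally positive and have even valuation outside~$\gd\gn\gp$.
Conversely, let~$a \in F_+^\times$ have this property. Choose~$b \in B^+$ and~$k \in K_x$, both of norm~$a$.
By~(B) there is~$u \in B^1$ with~$bu \in kK_x = K_x$. So~$bu$ defines an element of~$\Lambda(x)$ of norm~$a$.
It follows that the type is admissible exactly when, for each~$v \mid \gn\gp$, the group~$\Lambda(x)$ contains an element odd at~$v$.

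By~(B) again, for~$v \nmid \gd\gp$, the elements of norm one fixing~$x$ are dense in the stabilizer of~$x_v$ in~$SL_2(F_v)$.
The fixed set of this stabilizer is~$\{x_v\}$ when~$x_v$ is a vertex, and is the closed edge through~$x_v$ when~$x_v$ is a midpoint.
So if the type is admissible, $x$ is the only $\gp$-family fixed by~$\Lambda(x)$. The group~$\Lambda(x)$ is then odd and maximal, and it determines~$x$.

Conversely, a maximal odd $\gp$-lattice equals~$\Lambda(x)$ for some~$x$. Suppose that it has no element odd at some~$v \mid \gn$.
Then it fixes the family~$x'$ obtained by moving~$x_v$ to an end of its edge. The inclusion~$\Lambda(x) \subset \Lambda(x')$ is strict,
since~$\Lambda(x')$ does not fix~$x_v$. This contradicts maximality, so the type is admissible.

The minimal solutions of a given admissible type thus correspond to the $G$-orbits of $\gp$-families of level~$\gn$.
The group~$\widehat B$ is transitive on these families, and by~(B) the norm induces a bijection
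$$
B^+ \backslash \widehat B / K_x \longrightarrow F_+^\times \backslash \widehat F / \Nrd(K_x).
$$
The right-hand side is the quotient of~$C$ by the class of~$\gp$. That class is trivial by admissibility. This proves the first point.

An automorphism of the solution is induced by some~$\gamma \in G$ which normalizes~$\Gamma$ and~$\Gamma'$, hence~$\Lambda(x)$.
Since~$\Lambda(x)$ determines~$x$, we get~$\gamma \in \Lambda(x)$. The groups~$\Gamma$ and~$\Gamma'$ each have a single fixed point in~$T_\gp$,
so~$\gamma$ fixes both points. Therefore~$\gamma \in \Gamma_0$, which proves the second point.

The norm argument above, with the vertex~$y$ of~$T_\gp$ added to the family, shows that~$\Nrd : \Gamma \to V$ is onto.
This gives the third point. The kernel is the image in~$G$ of the norm one group of an Eichler order of level~$\gn$.
By Shimizu's formula (\cite[Ch.~39]{Voight}), the absolute value of its Euler characteristic is
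$$
2^{2-n}\,|\zeta_F(-1)| \prod_{v \mid \gd} (Nv - 1) \prod_{v \mid \gn} (Nv + 1).
$$
It remains to check that~$|V| = 2^s |C|$, where~$s$ is the number of primes dividing~$\gd\gn$.
Let~$W \subset F^\times/F^{\times 2}$ be the group of classes with even valuation everywhere, and~$W^+$ its totally positive part.
By Dirichlet's unit theorem, $|W| = 2^n\,|\Cl(F)/\Cl(F)^2|$. The two exact sequences
$$
1 \to W^+ \to W \to \{\pm 1\}^n \to A \to \Cl(F)/\Cl(F)^2 \to 1,
$$
$$
1 \to W^+ \to V \to (\ZZ/2\ZZ)^s \to A \to C \to 1
$$
give first~$|W^+| = |A|$, and then~$|V| = 2^s|C|$.
\end{proof}

\section{Fields of definition} \label{s_Descent}

{\bfseries\noindent Canonical models.}
We need Shimura's theorem together with the description of its conjugates by Doi and Naganuma.
The following form is taken from~\cite[\S3.1]{YZZ}. Let~$B_f^\times$ be the group of all finite ideles of~$B$.

\begin{theo}[Shimura~\cite{Shimura}, Doi--Naganuma~\cite{DN}] \label{t_shimura}
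There is a projective system of connected smooth curves~$M_U$ over~$F$, indexed by the compact open subgroups~$U$ of~$B_f^\times$
and equipped with an action of~$B_f^\times$, with the following properties.
\begin{enumerate}
\item For a real embedding~$\tau$ of~$F$, let~$B_\tau$ be the algebra ramified at~$\gd$ and at all the real places except~$\tau$.
The complex points of~$M_U$ along~$\tau$ are
$$
B_\tau^\times \backslash (\CC \setminus \RR) \times B_f^\times / U,
$$
together with the cusps when~$B = M_2(\QQ)$. This identification respects the transition maps and the action.
\item The field of constants of~$M_U$ is the abelian extension of~$F$ with norm group~$F_+^\times \Nrd(U)$.
The group~$B_f^\times$ acts on it through the reduced norm and the reciprocity map.
\end{enumerate}
\end{theo}

Two types are \emph{isomorphic} if an isomorphism of fields carries one to the other, regardless of the embeddings in~$\RR$.
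Let~$\Aut(\theta)$ be the group of automorphisms of~$F$ which preserve each of~$\gd$, $\gn$ and~$\gp$.
Let~$H/F$ be the class field with group~$C$.

\begin{theo} \label{t_descent}
Let~$\theta$ be an admissible type. The minimal solutions whose type is isomorphic to~$\theta$ form a single orbit under~$\Aut(\CC)$,
of cardinality~$[H : \QQ]/|\Aut(\theta)|$. Each of them has a model over its field of moduli.
This field is isomorphic to a subfield of~$H$ of index~$|\Aut(\theta)|$, so it is unramified outside the discriminant of~$F$.
\end{theo}

\begin{proof}
Let~$K \subset B_f^\times$ be the stabilizer of a $\gp$-family of level~$\gn$ and of a vertex~$y$ of~$T_\gp$.
Let~$K_0 \subset K$ be the stabilizer of an edge at~$y$. Both groups contain the centre, and are compact and open modulo the centre.
If~$U$ is a compact open normal subgroup of~$K$ contained in~$K_0$, they act on~$M_U$ through finite groups.
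We denote the quotients by~$M_K$ and~$M_{K_0}$. Their marked points and orders can be read from the ramification of the system~$(M_U)$,
and so are defined over~$F$.

The groups~$K$ and~$K_0$ have the same norms, and both curves have~$H$ as field of constants.
An element of~$B_\gp^\times$ which reverses the chosen edge induces an involution of~$M_{K_0}$.
It acts trivially on~$H$, because the class of~$\gp$ in~$C$ is trivial. We have therefore obtained a solution defined over~$H$.

By Theorem~\ref{t_shimura}, its base changes along the~$|C|$ embeddings of~$H$ which extend a given~$\tau$ are the connected
components of the complex quotients. These are the~$|C|$ solutions of type~$\tau(\theta)$ found in Theorem~\ref{t_count}.
So the embeddings of~$H$ in~$\CC$ map onto the set of solutions under consideration, equivariantly under~$\Aut(\CC)$.
This set is thus a single orbit. There are~$n/|\Aut(\theta)|$ distinct types~$\tau(\theta)$, which gives its cardinality
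and the degree of the field of moduli.

The solutions have no non-trivial automorphism. Weil's cocycle condition therefore holds automatically,
and each solution descends to its field of moduli.
\end{proof}

The curve~$M_K$ does not depend on~$\gp$, and its geometric components are conjugate.
So the signature depends only on~$(F, \gd, \gn)$. The lattice~$\Gamma$ determines this triple, since the primes
dividing~$\gn$ are those where its elements of norm one fix an edge. By~(A), the list~$L(\sigma)$ of triples with a given signature~$\sigma$ is finite.

\begin{cor} \label{c_number}
The number of minimal solutions of signature~$\sigma$ and degree~$q+1$ is
$$
N(\sigma, q) = \sum_{(F,\gd,\gn) \in L(\sigma)} |C| \cdot \#\{\gp : N\gp = q, \ (F,\gd,\gn,\gp) \text{ is admissible}\}.
$$
As~$q$ runs over the prime numbers, its mean value is~$\sum_{L(\sigma)} 2^{-j}$.
Here~$j$ is the number of primes dividing~$\gn$ whose class in~$A$ is not in the subgroup generated by the other primes dividing~$\gd\gn$.
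\end{cor}

\begin{proof}
The formula is Theorem~\ref{t_count}. The subgroup of~$A$ generated by the primes dividing~$\gd\gn$ has index~$|C|$.
It is the direct sum of the~$j$ lines spanned by the primes in the statement, and of the span of the remaining primes.
A prime~$\gp \nmid \gd\gn$ gives an admissible type exactly when its class lies in this subgroup and has a non-zero component on each of the~$j$ lines.
By Chebotarev's theorem these primes have density~$2^{-j}/|C|$.
\end{proof}

Here are some illustrations.

$\bullet$ Take for~$F$ the cubic field of discriminant~$13^2$, and~$\gd = \gn = (1)$. The narrow class group is trivial and the signature is~$(0;2,2,2,3)$.
For~$\gp = (2)$ one has~$|\Aut(\theta)| = 3$. So there is exactly one minimal solution of this type, and it is defined over~$\QQ$.
It is the cover of~\cite{Hallouin}. The same holds for every inert prime and for the prime above~$13$.
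A split prime gives three conjugate solutions, with field of moduli~$F$.

$\bullet$ The same signature and degree also have non-minimal solutions. Take the cubic field of discriminant~$7^2$ and~$\gp = (2)$,
so that~$\Gamma$ is the triangle group~$(2,3,7)$. As~$2$ is a square modulo~$7$, both~$\Gamma$ and~$\Lambda(x)$ map onto~$PSL_2(\FF_7)$.
The inverse image in~$\Lambda(x)$ of a subgroup of index~$7$ is an odd $\gp$-lattice.
On seven points, the elements of order~$2$, $3$ and~$7$ have~$3$, $1$ and~$0$ fixed points respectively.
So we get a solution of degree~$9$ and signature~$(0;2,2,2,3)$.

$\bullet$ Every totally real field~$F$ with a prime~$\gp$ of norm~$q$ is the field of moduli of a minimal solution of degree~$q+1$.
Choose~$\gn$ divisible by two disjoint sets of primes, each generating~$\Cl^+(F)$. Then the type is admissible and~$H = F$.
To make~$\Aut(\theta)$ trivial, multiply~$\gn$ by just one prime above a further totally split rational prime.
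So the primes which ramify in the field of a solution need not divide the order of the monodromy group.
They enter the covering problem through the Euler characteristic~\eqref{e_chi}.

\section{Shimura curves over~$\QQ$ with many points modulo~$p$} \label{s_Points}

For a prime power~$r$, the Drinfeld--Vl\u{a}du\c{t} bound~\cite{DV} states that a curve of genus~$g$ over~$\FF_{r^2}$ has at
most~$(r - 1 + o(1))\,g$ rational points as~$g \to \infty$.

\begin{theo} \label{t_points}
Let~$p$ be a prime and~$t \geq 1$. There are modular or Shimura curves~$X_1, X_2, \ldots$ over~$\QQ$, with good reduction at~$p$,
whose genera satisfy
$$
g_i \to \infty, \qquad \frac{g_{i+1}}{g_i} \to 1, \qquad \frac{\# X_i(\FF_{p^{2t}})}{g_i} \to p^t - 1.
$$
\end{theo}

\begin{proof}
For~$t = 1$ this is the classical case of the modular curves of prime level~\cite{Ihara}. Let~$t \geq 2$ and~$r = p^t$.

By Zsigmondy's theorem, there is a prime~$m$ modulo which~$p$ has order~$2t$, unless~$(p,t) = (2,3)$; in that case take~$m = 7$.
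The field~$F = \QQ(\cos(2\pi/m))$ is cyclic and different from~$\QQ$. The prime~$p$ is unramified in it, with residue degree~$t$.
We do not ask for~$p$ to be inert, which would be impossible when~$p = 2$ and~$8 \mid t$.

Choose the following ideals, pairwise coprime, prime to~$p$ and stable under~$\Gal(F/\QQ)$:
an inert prime~$\gp$; a product~$\gd$ of one or two inert primes, according to the parity of~$n$;
and a squarefree ideal~$\gn_0$ divisible by two disjoint sets of primes, each generating~$\Cl^+(F)$.
Let~$\ell_1 < \ell_2 < \cdots$ be the rational primes which are inert in~$F$ and prime to~$p\,\gd\gn_0\gp$.

The type~$(F, \gd, \ell_i\gn_0, \gp)$ is admissible. Its group~$C$ is trivial and its automorphism group is~$\Gal(F/\QQ)$.
By Theorem~\ref{t_descent}, its unique minimal solution is defined over~$\QQ$. Let~$X_i$ be the base curve of this solution.
Over~$F$ it becomes the curve~$M_K$, because a solution without automorphisms has no twists.
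By~\eqref{e_chi}, the Euler characteristic of the orbicurve is~$\chi_i = -c\,(\ell_i^n + 1)$, with~$c > 0$ independent of~$i$.
The prime number theorem in arithmetic progressions gives~$\chi_{i+1}/\chi_i \to 1$.

Let~$\gr$ be a prime of~$F$ above~$p$, and let~$B'$ be the totally definite quaternion algebra of discriminant~$\gd\gr$.
We use the following results of Carayol~\cite{Carayol}. If~$U$ is maximal at~$\gr$ and its part~$U^{\gr}$ away from~$\gr$ is small enough,
then~$M_U$ has a smooth proper model at~$\gr$. Its supersingular points are, equivariantly for the Hecke action away from~$\gr$ and for the centre,
$$
B'^\times \backslash B_f'^\times / U^{\gr}\,\OO_{\gr}'^\times,
$$
where~$\OO'_{\gr}$ is the maximal order of~$B'_{\gr}$. On this set the Frobenius of~$\FF_r$ acts as a uniformizer of~$B'_{\gr}$ or its inverse.
Its square therefore acts as a central element.

Take such a~$U$, normal in~$K$. The quotient of a smooth relative curve by a finite group is smooth, and its geometric points are the
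orbits (\cite[Appendix~A7 and Notes on Chapters~8 and~10]{KM}). So~$M_K$ has good reduction at~$\gr$.
Since~$K$ contains the centre, all the supersingular points of the reduction are rational over~$\FF_{r^2}$.
A set of double cosets has at least as many elements as its mass. By Eichler's mass formula (\cite[Ch.~26]{Voight}),
the number~$N_i$ of points over~$\FF_{r^2}$ therefore satisfies
$$
N_i \geq 2^{1-n}\,|\zeta_F(-1)|\,(r-1) \prod_{v \mid \gd} \frac{Nv-1}{2} \prod_{v \mid \ell_i\gn_0} \frac{Nv+1}{2}
= (r-1)\,\frac{|\chi_i|}{2}.
$$
In particular~$N_i \to \infty$, so~$g_i \to \infty$ by Weil's bound. We also have~$2g_i - 2 \leq |\chi_i|$. Hence
$$
(r-1)(g_i - 1) \leq (r-1)\,\frac{|\chi_i|}{2} \leq N_i \leq (r - 1 + o(1))\,g_i.
$$
It follows that~$N_i/g_i \to r-1$ and that~$g_i \sim |\chi_i|/2$. The second relation gives~$g_{i+1}/g_i \to 1$.

Discard the finitely many terms with~$g_i < 2$. The extension~$F_{\gr}/\QQ_p$ is unramified, and minimal regular models commute with unramified base change.
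So~$X_i$ already has good reduction over~$\ZZ_p$. Its special fibre is a curve over~$\FF_p$ which becomes the reduction of~$M_K$ over~$\FF_r$,
and so it has~$N_i$ points over~$\FF_{p^{2t}}$.
\end{proof}

\end{document}
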